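\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hdg}{\mathcal{H}_{g,d}}
\newcommand{\Hm}[1]{\mathcal{H}^{#1}_{g,d}}
\newcommand{\M}[2]{\mathcal{M}_{#1,#2}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{#1,#2}}
\DeclareMathOperator{\Pic}{Pic}

\title{Cuspidal curves and the Hurwitz space Picard rank conjecture for $d>g-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

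\begin{abstract}
We give a short proof of Mullane's theorem on the rational Picard group of $\Hdg$ for $d>g-1$, and show that this group remains trivial when up to $d-g$ branch points are marked.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Riemann, Clebsch and Hurwitz, branched covers of the line have been one of the main ways into the moduli of curves. The simply branched covers of degree $d$ and genus $g$ form the Hurwitz space $\Hdg$, which lies finitely over a configuration space of points on the line. The Picard rank conjecture predicts that, like this configuration space, it has trivial rational Picard group.

Low degrees were settled by Cornalba and Harris~\cite{CH} ($d=2$), Stankova-Frenkel~\cite{SF} ($d=3$) and Deopurkar and Patel~\cite{DP} ($d=4,5$). At the other extreme, for $d>2g-2$, the conjecture is equivalent to Harer's computation~\cite{Harer} of $\Pic_\QQ(\mathcal{M}_g)$, see~\cite{Moch},\cite{DE}. Mullane~\cite{Mullane} reached $d>g-1$, and Landesman and Levy~\cite{LL} treated $g$ large compared with $d$. A recent preprint of Wen~\cite{Wen} proves the conjecture in general, relying on Mullane's theorem for the range $d>g-1$. Our purpose is to give a short proof of that theorem, which also concerns the space $\Hm{+}$ of covers with one marked branch point.

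\begin{thm}[Mullane]\label{thm:Mullane}
If $d>g-1$ then $\Pic_\QQ(\Hdg)=0$, and if $d>g$ then $\Pic_\QQ(\Hm{+})=0$.
\end{thm}

It turns out to be easier to mark more points. Let $\Hm{j}$ be the space of simply branched covers with $j$ distinct ordered branch points marked, so that $\Hm{0}=\Hdg$ and $\Hm{1}=\Hm{+}$. The two halves of Theorem~\ref{thm:Mullane} are the cases $j=0$ and $j=1$ of the following statement.

\begin{thm}\label{thm:main}
If $0\leq j\leq d-g$ then $\Pic_\QQ(\Hm{j})=0$.
\end{thm}

Our strategy is to mark exactly $d-g$ ramification points and pinch them into cusps. The cover then factors through a curve whose arithmetic genus equals the degree $d$. On this curve Serre duality exchanges a complete pencil of degree $d$ with a single effective divisor of degree $d-2$. In \S\ref{sec:cusp} we show that, away from codimension two, this makes $\Hm{d-g}$ an open subset of the space $\cD$ of such divisors.

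The inverse construction is explicit. On a smooth curve with $d-g$ marked points, the differentials with at worst double poles at these points and no residues form a vector space of dimension $d$. Those that vanish at $d-2$ further general points form a pencil, and this pencil is the cover. In particular $\Hm{d-g}$ is birational to $\M{g}{2d-g-2}/\mathfrak{S}_{d-2}$.

By Harer's theorem $\Pic_\QQ(\cD)$ is spanned by tautological classes. These vanish on Hurwitz space because the ramification points are disjoint and have distinct images, and the theorem follows.

The proof in~\cite{Mullane} separates the cases $d>g+1$, $d=g+1$ and $d=g$. It computes the Picard rank of a partial compactification and then shows that the boundary divisors are linearly independent, using admissible covers, a theorem of Patel, several families of test curves and a $10\times 10$ determinant. Here there is one case, and no independence statement is needed. The only deep input is Harer's theorem, which~\cite{Mullane} also uses and which, as noted above, cannot be avoided.

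Three of the ideas have earlier sources. For $d=g$ there are no cusps and our map to $\cD$ is the one Mullane uses in that case. Trading ramification for cusps is familiar from Eisenbud and Harris~\cite{EH}. That tautological divisor classes vanish on $\Hdg$ is well known, see the introduction of~\cite{DP} and the boundary formulas for the Hodge class in~\cite{KKZ},\cite{GK}. Wen~\cite{Wen} likewise kills generators by explicit relations, in a range with $d<g$. We include a direct proof of the vanishing we need.

The paper has two further sections. In \S\ref{sec:cusp} we construct $\cD$ and compare it with Hurwitz space. In \S\ref{sec:pic} we find generators for $\Pic_\QQ(\cD)$, show that they vanish on Hurwitz space and deduce both theorems.

\section{Cuspidal curves and Hurwitz space}\label{sec:cusp}

We work over $\CC$. Fix $d\geq g$ and set
$$k=d-g,\qquad b=2g+2d-2.$$
We assume $b\geq3$, since otherwise the coarse Hurwitz spaces have at most one point. Then $d\geq 2$, $k\leq b$ and $2g-2+k>0$.

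A point of $\Hm{j}$ is a degree $d$ map $f:C\to\PP^1$ from a smooth connected curve of genus $g$, with $b$ distinct branch points, together with distinct ramification points $p_1,\dots,p_j$. It is taken up to isomorphisms of both source and target. The spaces $\Hm{j}$ are smooth of dimension $b-3$ and the forgetful maps between them are finite \'etale covers.

We regard all moduli spaces as smooth Deligne--Mumford stacks and take Chow groups with rational coefficients~\cite{Vistoli}. Thus $\Pic_\QQ=A^1_\QQ$, and this group is unchanged on passing to the coarse space. Pullback along a finite \'etale cover is injective. Restriction to an open subset is surjective, with kernel spanned by the divisorial components of the complement (excision).

Given $[C,p_1,\dots,p_k]\in\M{g}{k}$, let $\nu:C\to X$ be the map that pinches each $p_i$ into an ordinary cusp. That is, $X$ has the same points as $C$, and $\OO_X$ consists of the functions whose derivative vanishes at each $p_i$. The curve $X$ is integral and Gorenstein of arithmetic genus $g+k=d$. A map $C\to\PP^1$ factors through $X$ exactly when it is ramified at every $p_i$. The construction works for any family $\pi:\cC\to S$ with disjoint sections $\sigma_1,\dots,\sigma_k$. It gives a flat family $\rho:\cX\to S$ with
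\begin{equation}\label{eq:pinch}
0\longrightarrow\OO_\cX\longrightarrow\nu_*\OO_\cC\longrightarrow\bigoplus_{i=1}^k\nu_*(\omega_\pi|_{\sigma_i})\longrightarrow0
\qquad\text{and}\qquad
\nu^*\omega_\rho=\omega_\pi\Big(2\sum_{i=1}^k\sigma_i\Big),
\end{equation}
where the surjection is differentiation along the fibres.

A line bundle $M$ on $X$ amounts to the line bundle $\nu^*M$ on $C$ together with a \emph{gluing} at each $p_i$. This is a line in the two-dimensional space $\nu^*M|_{2p_i}$ that maps onto the fibre $\nu^*M|_{p_i}$. The sections of $M$ are the sections of $\nu^*M$ whose $1$-jets lie in these lines. We record the consequence that we use.
\begin{itemize}
\item[$(*)$] The gluings at $p_i$ form an affine line. A section of $M$ is either non-zero at $p_i$, in which case it determines the gluing there, or vanishes on $C$ to order at least two at $p_i$, in which case it is compatible with every gluing there.
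\end{itemize}

Let $\cD$ be the space of points $[C,p_1,\dots,p_k]\in\M{g}{k}$ together with an effective Cartier divisor $E\subset X$ of degree $d-2$. It is open in the relative Hilbert scheme of the universal cuspidal curve. The normal sheaf $\OO_E(E)$ has $h^1=0$ and $h^0=d-2$, so $\cD$ is smooth over $\M{g}{k}$ of relative dimension $d-2$.

Now take a point of $\Hm{k}$. The cover factors through $X$. Let $L$ be the pullback of $\OO_{\PP^1}(1)$ to $X$, and let $M=\omega_X\otimes L^{-1}$. Then $\deg L=d$ and $\deg M=d-2$, and Riemann--Roch and Serre duality on $X$ give
\begin{equation}\label{eq:RR}
h^0(X,M)=h^0(X,L)-1.
\end{equation}
Let $U\subset\Hm{k}$ be the open locus where $h^0(X,L)$ takes its least possible value $2$. At a point of $U$ the linear system $|M|$ consists of a single divisor $E$.

\begin{prop}\label{prop:open}
Sending a marked cover to $[C,p_1,\dots,p_k,E]$ defines an open immersion $U\to\cD$.
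\end{prop}

\begin{proof}
\'Etale locally on $U$ the target is a fixed $\PP^1$, so $L$ and $M$ are defined on the family of cuspidal curves. As $U$ is reduced and $h^0(M)=1$ on every fibre, Grauert's theorem shows that the direct image of $M$ is a line bundle compatible with base change. The fibres are integral, so a local generator cuts out a relative Cartier divisor. This divisor is unchanged when $L$ is twisted by a line bundle from the base, and so is independent of the local choices. Hence we have a morphism $U\to\cD$.

Let $V\subset\cD$ be the open locus where $h^0(X,\OO_X(E))=1$, so that $|\omega_X(-E)|$ is a pencil by~\eqref{eq:RR}, and where this pencil is base point free and the composite $C\to X\to\PP^1$ is simply branched. The composite has degree $d$ and is ramified at each $p_i$. As $\cD$ is reduced, Grauert's theorem shows that these covers form a family, giving a morphism $V\to U$. The image of $U$ lies in $V$, and the two morphisms are inverse to each other.
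\end{proof}

To see that no divisor is lost in passing to $U$, we apply Riemann's parameter count to the dual linear system.

\begin{prop}\label{prop:codim}
The complement of $U$ in $\Hm{k}$ has codimension at least two.
\end{prop}

\begin{proof}
Let $W\subset \Hm{k}$ be an irreducible locally closed subset on which $h^0(X,L)$ has a constant value $a\geq3$. By~\eqref{eq:RR} we have $h^0(X,M)=a-1\geq2$. Let $I$ be the space of points of $W$ together with linearly independent sections $s_0,s_1\in H^0(X,M)$, up to a common scalar. It is irreducible and
$$\dim I=\dim W+2a-3.$$
The two sections have a base divisor $F$ on $C$ and define a non-constant map $\phi=[s_0:s_1]:C\to\PP^1$ with $\nu^*M=\phi^*\OO(1)\otimes\OO_C(F)$. Replacing $I$ by a dense open subset, we may assume that $m=\deg\phi$ is constant. Then $\deg F=d-2-m$. A point of $I$ is recovered from the following successive choices.
\begin{enumerate}
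\item The curve $C$ and the map $\phi$ to a fixed $\PP^1$. These are determined up to finitely many possibilities by the branch divisor, so depend on at most $2g+2m-2$ parameters.
\item The divisor $F$, which depends on at most $d-2-m$ parameters. This fixes $\nu^*M$ and $s_0,s_1$.
\item The points $p_i$. If $p_i\notin F$ then $s_0/s_1$ or $s_1/s_0$ is regular on $X$ at $p_i$, so $\phi$ is ramified there. Hence there are only finitely many choices.
\item The gluings of $M$. By $(*)$ there is one parameter for each $p_i\in F$ and none for the others, so at most $d-2-m$ in all. This fixes $L=\omega_X\otimes M^{-1}$.
\item The cover $f$, which is given by a two-dimensional subspace of $H^0(X,L)$, so depends on at most $2(a-2)$ parameters.
\end{enumerate}
Adding these,
$$\dim W+2a-3\leq(2g+2m-2)+2(d-2-m)+2(a-2)=b+2a-8.$$
Thus $\dim W\leq b-5=\dim\Hm{k}-2$.
\end{proof}

\section{On the Picard group of Hurwitz space}\label{sec:pic}

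\subsection{The Picard group of $\cD$}
For a family $\pi:\cC\to S$ of smooth pointed curves we write $K=c_1(\omega_\pi)$, and we use the same symbol for a divisor on $\cC$ and its class. We need Harer's theorem in the following form.

\begin{thm}[Harer~\cite{Harer}, Arbarello and Cornalba~\cite{AC}]\label{thm:Harer}
If $2g-2+n>0$, then $\Pic_\QQ(\M{g}{n})$ is spanned by $\pi_*(K^2)$ and the classes $\psi_i=\pi_*(K\sigma_i)$ for $i=1,\dots,n$.
\end{thm}

Indeed, by~\cite[Theorems 2.1 and 2.2]{AC}, in every genus $H^1(\Mbar{g}{n},\QQ)=0$ and $H^2(\Mbar{g}{n},\QQ)$ is spanned by $\kappa_1$, the $\psi_i$ and the boundary classes. These classes therefore span $\Pic_\QQ(\Mbar{g}{n})$, and on the interior $\kappa_1=\pi_*(K^2)+\sum\psi_i$.

Let $\pi:\cC\to\cD$ be the universal smooth curve, with sections $\sigma_1,\dots,\sigma_k$. Let $\cE\subset\cC$ be the pullback under $\nu$ of the universal divisor.

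\begin{prop}\label{prop:gen}
The group $\Pic_\QQ(\cD)$ is spanned by the classes $\pi_*(xy)$ with $x,y\in\{K,\sigma_1,\dots,\sigma_k,\cE\}$.
\end{prop}

\begin{proof}
By $(*)$, to give $E\subset X$ is to give an effective divisor $\nu^*E$ of degree $d-2$ on $C$ in which no $p_i$ has multiplicity one, together with a gluing at each $p_i$ in its support. Stratify $\cD$ by the multiplicities $\mu_1,\dots,\mu_k$ of the $p_i$ in $\nu^*E$. A non-empty stratum is a bundle of affine spaces over a relative symmetric power of the punctured universal curve over $\M{g}{k}$. It is therefore irreducible, of codimension
$$\sum_{\mu_i>0}(\mu_i-1).$$

Let $Z_i$ be the locus where $\mu_i>0$. It is the zero set of the canonical section of $\sigma_i^*\OO(\cE)$. It contains no open stratum and at most one stratum of codimension one, namely that with $\mu_i=2$ and all other multiplicities zero. So $Z_i$ is empty or an irreducible divisor, and $\pi_*(\sigma_i\cE)$ is a positive multiple of its class.

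The complement of the $Z_i$ is the relative symmetric power of degree $d-2$ of the punctured universal curve. In it, the locus $\Delta$ where $E$ is non-reduced is empty or an irreducible divisor. It is the image of the ramification divisor of $\cE\to\cD$. By adjunction, $\pi_*((K+\cE)\cE)$ is a positive multiple of the class of $\Delta$ on this open set.

After removing $\Delta$ as well we are left with $\M{g}{k+d-2}/\mathfrak{S}_{d-2}$. Its rational Picard group is the invariant part of $\Pic_\QQ(\M{g}{k+d-2})$. By Theorem~\ref{thm:Harer} this is spanned by $\pi_*(K^2)$, the $\pi_*(K\sigma_i)$ for $i\leq k$, and $\sum_{i>k}\psi_i=\pi_*(K\cE)$. The proposition follows by excision.
\end{proof}

\subsection{Tautological classes on Hurwitz space}
Let $S$ be the preimage of $U$ in $\Hm{b}$, so that $S\to U$ is the finite \'etale cover that orders the remaining ramification points. The universal curve $\pi:\cC\to S$ has disjoint ramification sections $\sigma_1,\dots,\sigma_b$. Placing the first three branch points at $0,1,\infty$ trivialises the target and gives a morphism $f:\cC\to\PP^1$. Let $h=c_1(f^*\OO(1))$ and let
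$$\Lambda=\langle h,\sigma_1,\dots,\sigma_b\rangle\subset A^1_\QQ(\cC).$$

\begin{prop}\label{prop:vanish}
The class $K$ lies in $\Lambda$, and $xy=0$ in $A^2_\QQ(\cC)$ for all $x,y\in\Lambda$.
\end{prop}

\begin{proof}
Riemann--Hurwitz gives $K=-2h+\sum_{i=1}^b\sigma_i$. We have $h^2=0$ because $h$ comes from $\PP^1$, and $\sigma_i\sigma_j=0$ for $i\neq j$ because the sections are disjoint. The branch points are distinct, so each $\sigma_i$ misses one of the divisors $f^{-1}(0)$ and $f^{-1}(\infty)$. Both have class $h$, so $h\sigma_i=0$. It follows that $K\sigma_i=\sigma_i^2$. Adjunction gives $K\sigma_i=-\sigma_i^2$, and hence $\sigma_i^2=0$.
\end{proof}

It remains to locate the divisor $\cE$, which we pull back along $S\to U\subset\cD$.

\begin{prop}\label{prop:E}
The class $\cE$ lies in $\Lambda$.
\end{prop}

\begin{proof}
Let $\rho:\cX\to S$ be the family obtained by pinching $\sigma_1,\dots,\sigma_k$, and let $\cL$ be the pullback of $\OO_{\PP^1}(1)$ to $\cX$. The universal divisor is the zero locus of the evaluation map $\rho^*\cN\to\omega_\rho\otimes\cL^{-1}$, where $\cN$ is the line bundle $\rho_*(\omega_\rho\otimes\cL^{-1})$. Hence by~\eqref{eq:pinch},
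$$\cE=K+2\sum_{i=1}^k\sigma_i-h-\pi^*c_1(\cN),$$
and it suffices to show that $c_1(\cN)=0$.

By the definition of $U$, the bundle $\rho_*\cL=H^0(\PP^1,\OO(1))\otimes\OO_S$ is trivial. By duality $R^1\rho_*\cL=\cN^{-1}$. So $c_1(\cN)=c_1(R\rho_*\cL)$. Tensoring the sequence in~\eqref{eq:pinch} with $\cL$ and applying Grothendieck--Riemann--Roch to the smooth family $\pi$ gives
$$c_1(\cN)=c_1(R\pi_*f^*\OO(1))-\sum_{i=1}^k\sigma_i^*(K+h)
=\pi_*\Big(\frac{h^2}{2}-\frac{hK}{2}+\frac{K^2}{12}-\sum_{i=1}^k\sigma_i(K+h)\Big).$$
Every term vanishes by Proposition~\ref{prop:vanish}.
\end{proof}

\subsection{The Picard rank conjecture}
We can now assemble the argument.

\begin{proof}[Proof of Theorems~\ref{thm:Mullane} and~\ref{thm:main}]
By Propositions~\ref{prop:open} and~\ref{prop:gen}, the group $\Pic_\QQ(U)$ is spanned by the classes $\pi_*(xy)$ with $x,y\in\{K,\sigma_1,\dots,\sigma_k,\cE\}$. By Propositions~\ref{prop:vanish} and~\ref{prop:E}, each of these pulls back to zero on the finite \'etale cover $S$. Hence $\Pic_\QQ(U)=0$, and Proposition~\ref{prop:codim} gives $\Pic_\QQ(\Hm{k})=0$.

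For $0\leq j\leq k=d-g$, pullback along the finite \'etale cover $\Hm{k}\to\Hm{j}$ is injective, so $\Pic_\QQ(\Hm{j})=0$. This is Theorem~\ref{thm:main}, and the cases $j=0$ and $j=1$ are Theorem~\ref{thm:Mullane}.
\end{proof}

\end{document}
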